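\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\hh}{\mathfrak h}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title[Entropic repulsion with a concave interaction]
{Entropic repulsion for integer-valued surfaces\\ with a concave gradient interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the $(2+1)$-dimensional $|\nabla\phi|^p$ surface above a hard floor, at low temperature, in the range $0<p<1$ where the FKG lattice condition fails. On an $L\times L$ box the surface forms a plateau whose height concentrates on at most two explicit integers, and on one integer for most $L$. The plateau fills the box, corners included, and the surface climbs to it in a single cliff. The probability of staying above the floor is $\exp\{-L(\log L+\frac{1-p}{p}\log\log L+O(1))\}$. Results of this kind were previously known only for $p\ge1$.
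\end{abstract}

\maketitle

\section{Introduction}

This paper determines how a rigid surface with a concave interaction responds to a hard floor. Let $\Lambda=\{1,\dots,L\}^2$, and give the functions $\phi:\Z^2\to\Z$ that vanish off $\Lambda$ the law
\[
\pi(\phi)=\frac1Z e^{-\beta E(\phi)},\qquad E(\phi)=\sum_{\text{edges }xy}|\phi(x)-\phi(y)|^p .
\]
The cases $p=1$ and $p=2$ are the solid-on-solid and discrete Gaussian models. For large $\beta$ the surface stays near height zero. Under $\pi^+=\pi(\,\cdot\mid\phi\ge0)$ it rises, to make room for its downward spikes. The problem is to find its height, its shape, and the probability $\pi(\phi\ge0)$.

This entropic repulsion was first proved by Bricmont, El Mellouki and Fr\"ohlich \cite{BEF}. For $p=1$, Caputo, Lubetzky, Martinelli, Sly and Toninelli \cite{CLMST1,CLMST2} showed that most sites lie at one of two explicit heights, reached through a staircase of nested level lines with rounded corners. Lubetzky, Martinelli and Sly \cite{LMS} proved two-point concentration of the height for every $p>1$. Caputo, Martinelli and Toninelli \cite{CMT1,CMT2} showed, for every $p\ge1$, that $-\log\pi(\phi\ge0)$ is asymptotic to a constant times $L$ times this height. Recently Chen and Lubetzky \cite{CL1,CL2} obtained the local and global scaling limits of the top level lines for $p>1$, and located the transitions between consecutive heights.

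All of these works use the FKG inequality, whose lattice condition requires a convex interaction. The model with $0<p<1$ is understood at high temperature, where it is delocalized \cite{OS}. We know of no earlier result on its height or shape above a floor at low temperature.

We solve the problem in this remaining range. Let $h^*$ be the large solution of
\begin{equation}\label{hstar}
\kappa L\,e^{-4\beta (h^*)^p}=4\beta p\,(h^*)^{p-1},
\end{equation}
where $\kappa=\kappa(\beta,p)$ is the local expectation defined in \eqref{kappa}. We show that the surface has a plateau at height $\lfloor h^*\rfloor$, unless $h^*$ is very close to an integer $k$, in which case the height is $k-1$ or $k$. There is no staircase and no macroscopic rounding: along most rows and columns, nearly the whole rise takes place across one edge close to the boundary. We also show that
\[
-\log\pi(\phi\ge0)=L\Big(\log L+\frac{1-p}{p}\log\log L+O(1)\Big).
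\]
The height is of order $(\log L)^{1/p}$, so this cost is much smaller than the formula for $p\ge1$ would suggest. Its first two terms do not depend on the temperature.

Concavity takes the place of monotonicity in the proof. The gradients carry the Weibull-type weights $e^{-\beta|k|^p}$. Sums of independent variables of this type become large through one big jump \cite{Nagaev}, and their paths can be analysed by separating the big jumps, priced by the sum of their $p$th powers, from a remainder \cite{BBRZ}. We make such a separation on every row and column. This identifies the free energy up to an error $O(L)$.

That precision does not fix the height, because the free energies of consecutive heights differ by only about $L(\log L)^{-2(1-p)/p}$. The cliff can move inwards at no cost in energy, and it has a free energy of order $L$ of its own. We express this quantity through a transfer operator and show, without computing it, that it hardly depends on the height. The operator bounds are of chessboard type \cite{FILS}.

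Section~\ref{sec:main} states the results and derives them from five lemmas. Section~\ref{sec:disc} gives a consequence and lists what remains open. The lemmas are proved in Section~\ref{sec:proofs}. The appendix collects the standard polymer estimates.

\section{The surface above the floor}\label{sec:main}

We begin with notation. Throughout, $p\in(0,1)$ and $\beta\ge\beta_0(p)$ are fixed, and $L\to\infty$. Constants $C,c>0$ depend only on $p$, while $O(\cdot)$ and $o(\cdot)$ may also depend on $\beta$. Distances are in the supremum norm.

Two edges are \emph{adjacent} if they are sides of a common unit square. Let $S(f)$ be the set of edges on which $\nabla f\neq0$. A \emph{polymer} is a nonzero, finitely supported $\gamma:\Z^2\to\Z$ with $S(\gamma)$ connected. Two polymers are \emph{compatible} if no edge of one equals or is adjacent to an edge of the other. The restriction of $\nabla\phi$ to a component of $S(\phi)$ has zero circulation around every unit square, so it is the gradient of a polymer supported in $\Lambda$. Hence $\phi$ is uniquely a sum of compatible polymers, $E$ is additive over them, and $\nabla\phi=\nabla\gamma$ on $S(\gamma)$. This representation is from \cite{BW}.

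We say that $\gamma$ \emph{touches} $x$ if $\gamma(x)\ne0$ or $S(\gamma)$ contains a side of a unit square with corner $x$. For a set $\cP$ of polymers, the \emph{gas} $\bP_\cP$ gives each compatible family in $\cP$ the probability $\Xi(\cP)^{-1}\prod_\gamma e^{-\beta E(\gamma)}$. We write $\zeta$ for the sum of this family. By the cluster expansion \eqref{cluster}, the measures $\pi$ on centred boxes converge to a limit $\pi_\infty$.

Besides $|a+b|^p\le|a|^p+|b|^p$, we use concavity in the following form.

\begin{lemma}\label{lem:jump}
Let $c_p=2-2^p$. If $|g_1|=\max_i|g_i|$, then
$\sum_i|g_i|^p\ge\big|\sum_ig_i\big|^p+c_p\sum_{i\ge2}|g_i|^p$.
\end{lemma}

\begin{proof}
For $0\le b\le a$, concavity gives $(a+b)^p-a^p\le(2^p-1)b^p$. Apply this with $a=|g_1|+\dots+|g_{i-1}|$ and $b=|g_i|$, and sum over $i\ge2$.
\end{proof}

\subsection{Main results}
Put
\begin{equation}\label{kappa}
\kappa=\bE_{\pi_\infty}\Big[\one_{\{\phi(0)=0\}}\exp\Big(\beta\sum_{y\sim0}|\phi(y)|^p\Big)\Big],
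\end{equation}
which is finite by Lemma~\ref{lem:tail} below. Define $h^*$ by \eqref{hstar} and let $H=\lfloor h^*\rfloor$. Then
\begin{equation}\label{Hasym}
4\beta H^p=\log L+\frac{1-p}{p}\log\log L+O(1).
\end{equation}
Let $\hh$ be the most frequent value of $\phi$ in $\Lambda$ (the smallest one in case of a tie). A \emph{line} is one of the $2L$ rows and columns of $\Lambda$, together with the two edges that join it to $\Lambda^c$.

\begin{theorem}\label{thm:main}
For every $p\in(0,1)$ there are $\beta_0$ and $C$ such that, for fixed $\beta\ge\beta_0$, $\epsilon>0$ and $t\ge1$, the following statements hold with $\pi^+$-probability tending to one.
\begin{itemize}
\item[(i)] $h^*-1-\epsilon<\hh<h^*+\epsilon$.
\item[(ii)] In every square of side at least $\epsilon L$ contained in $\Lambda$, at least nine tenths of the sites have height exactly $\hh$.
\item[(iii)] All but $L/(10t^p)$ of the lines contain, within distance $(\log L)^C$ of each end, an edge on which the inward increment of $\phi$ differs from $\hh$ by less than $t$.
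\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:prob}
For $p\in(0,1)$ and $\beta\ge\beta_0(p)$,
\[
-\log\pi(\phi\ge0)=L\Big(\log L+\frac{1-p}{p}\log\log L+O(1)\Big).
\]
\end{theorem}

\subsection{Reduction to a boundary layer}
A plateau at height $h$ pays for its cliff and for the spikes that the floor forbids. Accordingly, define
\[
q(m)=\pi_\infty(\phi(0)<-m),\qquad F(h)=4\beta h^p+Lq(h),\qquad
J=\{h\in\mathbb N:\beta|h^p-H^p|\le C_0\}.
\]
The constant $C_0=C_0(p)$ is fixed in Section~\ref{sec:apriori}.

\begin{lemma}\label{lem:tail}
We have $0<\kappa<\infty$, and as $k,m\to\infty$,
\[
\pi_\infty(\phi(0)=-k)=\kappa e^{-4\beta k^p}\big(1+o(k^{p-1})\big),\qquad
q(m)\sim\frac{\kappa}{4\beta p}\,m^{1-p}e^{-4\beta m^p}.
\]
In particular, $Lq(H)\to1$ and $Lq(h)\le C$ on $J$. For each $\epsilon>0$ there is $c'=c'(p,\beta,\epsilon)>0$ such that, if $k\in J$ and $|k-h^*|\ge\epsilon$, then $F(k)-F(k-1)$ has the sign of $k-h^*$ and modulus at least $c'H^{2p-2}$.
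\end{lemma}

We use the scales
\[
M_0=\lceil(\log\log L)^2\rceil,\quad M=\lceil(\log L)^2\rceil,\quad N=M^{\lceil400/p\rceil},\quad
\delta=N^{-1/20},\quad\Delta=LN^{-1/2}.
\]
Then $\delta=o(H^{2p-2})$, and $e^{-M_0}$ is smaller than every power of $1/N$.

The \emph{depth} of a site is its distance from $\Lambda^c$. A polymer is \emph{large} if $|S(\gamma)|>M$, and \emph{small} otherwise. It is \emph{heavy} if $E(\gamma)>M_0$, and \emph{light} otherwise. It is \emph{marked} if it is large, or if it is heavy and one of its edges has an endpoint of depth at most $3N$. Let $\psi$ be the sum of the large polymers of $\phi$, and $\xi$ the sum of the marked ones.

For an integer $n\in[N,2N]$, let $\Lambda_n$ be the square of sites of depth at least $n$, and let $\Sigma$ be its boundary cycle. The \emph{zone} consists of the sites whose depth is within $2M$ of $n$, and of the edges incident to them. Let $\chi$ be the restriction to $\Lambda_n$ of the sum of the marked polymers that are large or have an edge in $\Sigma$. A small polymer with no edge in $\Sigma$ vanishes on $\Sigma$, so $\chi=\xi$ there. Let $\cG(h,n)$ be the event that $\phi\ge0$ and
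\begin{itemize}
\item[(G1)] at most $\Delta$ edges of $S(\xi)$ lie in the zone, and $\xi=0$ at no more than $\Delta$ sites of $\Sigma$;
\item[(G2)] $\chi\equiv h$ on some row and on some column of $\Lambda_n$.
\end{itemize}

\begin{lemma}\label{lem:apriori}
We have $|\log\pi(\phi\ge0)+4\beta LH^p|\le CL$. Moreover, for fixed $\epsilon>0$ and $t\ge1$, the following hold with $\pi^+$-probability tending to one:
\begin{itemize}
\item[(a)] $\hh\in J$, and $\cG(\hh,n)$ occurs for some $n\in[N,2N]$;
\item[(b)] the supports of the small polymers cover at most one hundredth of every square of side at least $\epsilon L$ in $\Lambda$;
\item[(c)] statement (iii) of Theorem~\ref{thm:main}.
\end{itemize}
\end{lemma}

We describe the layer outside $\Lambda_n$ by transfer operators. For $a\in\Z$ and $u,v\in\Z^{n-1}$, set $u_0=0$, $u_n=a$, and
\[
V_a(u)=\sum_{j=1}^n|u_j-u_{j-1}|^p,\qquad
Q(u,v)=\exp\Big(-\beta\sum_{j=1}^{n-1}|u_j-v_j|^p\Big).
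\]
Let $T_a$ be the operator on $\ell^2(\Z^{n-1})$ with kernel $e^{-\beta V_a(u)/2}Q(u,v)e^{-\beta V_a(v)/2}$, and let $T_a^+$ be its restriction to $u,v\ge0$. The function $e^{-\beta|s|^p}$ is the characteristic function of a symmetric stable law. So $Q$ is positive semidefinite, and $T_a,T_a^+$ are positive semidefinite with finite trace. Write $\lambda_a,\lambda_a^+$ for their norms, and define
\[
\sigma_n(h)=\beta h^p+\log(\lambda_h^+/\lambda_0).
\]
The next three lemmas hold uniformly in $n\in[N,2N]$ and $h\in J$.

\begin{lemma}\label{lem:strip}
We have $\lambda_a\le e^{C-\beta|a|^p}\lambda_0$ for all $a\in\Z$, and $-1\le\sigma_n(h)\le C$. If $h+1\in J$, then $\sigma_n(h+1)-\sigma_n(h)=o(H^{2p-2})$.
\end{lemma}

\begin{lemma}\label{lem:upper}
$\bE_\pi\big[e^{|S(\chi)|};\cG(h,n)\big]\le\exp\{-L(F(h)-4\sigma_n(h))+O(\delta L)\}$.
\end{lemma}

\begin{lemma}\label{lem:lower}
$\pi(\phi\ge0)\ge\exp\{-L(F(h)-4\sigma_n(h))-O(\delta L)\}$.
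\end{lemma}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:prob}]
Theorem~\ref{thm:prob} follows from Lemma~\ref{lem:apriori} and \eqref{Hasym}. Statement (iii) is part of Lemma~\ref{lem:apriori}.

For (i), let $h\in J$. If $h\ge h^*+\epsilon$, put $h'=h-1$. If $h\le h^*-1-\epsilon$, put $h'=h+1$. In both cases $h'\in J$, and $F(h)-F(h')\ge c'H^{2p-2}$ by Lemma~\ref{lem:tail}. Apply Lemma~\ref{lem:upper} to $h$ and Lemma~\ref{lem:lower} to $h'$, with the same $n$. By Lemma~\ref{lem:strip},
\[
\pi^+(\cG(h,n))\le\exp\{-(c'-o(1))LH^{2p-2}\}.
\]
There are only polylogarithmically many pairs $(h,n)$, so (i) follows from Lemma~\ref{lem:apriori}(a).

The same two lemmas with $h'=h$ give
\[
\pi^+\big(\cG(h,n),\ |S(\chi)|>\sqrt\delta L\big)\le e^{-\sqrt\delta L+O(\delta L)}.
\]
By (G2), every row of $\Lambda_n$ on which $\chi\not\equiv h$ contains an edge of $S(\chi)$. So with probability tending to one, $\chi=\hh$ at all but $o(L^2)$ sites. On $\Lambda_n$ the difference $\phi-\chi$ is a sum of small polymers, and (ii) follows from Lemma~\ref{lem:apriori}(b).
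\end{proof}

\section{Implications and further discussion}\label{sec:disc}

For $\epsilon<1/2$, Theorem~\ref{thm:main}(i) allows at most two heights. Usually it allows only one.

\begin{corollary}
As $L\to\infty$ outside a set of natural density zero, $\pi^+(\hh=H)\to1$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:main}(i) remains true for some sequence $\epsilon_L\to0$. If $h^*$ is at distance at least $\epsilon_L$ from $\Z$, it leaves only the value $H$. By \eqref{hstar}, $dh^*/dL$ eventually decreases to zero and $L\,dh^*/dL\to\infty$. Under these conditions Fej\'er's theorem \cite[Chapter~1]{KN} says that $h^*$ is equidistributed modulo one. So the exceptional $L$ have density zero.
\end{proof}

For $1\le p<2$ the results of \cite{LMS,CMT2} give $-\log\pi(\phi\ge0)\asymp L(\log L)^{1/p}$. Theorem~\ref{thm:prob} shows that the exponent of the logarithm stops growing at $p=1$. Below that value one cliff of height $H$ costs $\beta H^p$ per unit length, while $H$ separate steps would cost about $\beta H$.

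Some finer questions remain open. We do not prove that the $O(1)$ term in Theorem~\ref{thm:prob} converges. We do not find the law of $\hh$ when $h^*$ is within $o(1)$ of an integer, or the typical depth of the cliff. The threshold $\beta_0(p)$ is not uniform in $p$.

\section{Proofs}\label{sec:proofs}

In the counting arguments we use $\theta=\sum_{j\ne0}e^{-c_p\beta|j|^p/4}$, which tends to zero as $\beta\to\infty$. We also use that at most $C^s$ connected sets of $s$ edges contain a given edge.

\subsection{Proof of Lemma \ref{lem:tail}}
Let $y_1,\dots,y_4$ be the heights at the neighbours of the origin, and $Y=\sum_i|y_i|^p$. Changing the height at the origin from $0$ to $-k$ gives
\[
e^{4\beta k^p}\pi_\infty(\phi(0)=-k)=\bE_{\pi_\infty}\big[\one_{\{\phi(0)=0\}}e^{\beta Y}\rho_k\big],
\qquad \rho_k=\exp\Big(\beta\sum_i(k^p-|k+y_i|^p)\Big)\le e^{\beta Y}.
\]
Let $\eta$ be the sum of the polymers touching the origin or one of its neighbours. From each neighbour, take the edge to the origin and the three straight rays that avoid the origin. These sixteen paths are edge-disjoint, so $E(\eta)\ge4Y$ when $\phi(0)=0$. By \eqref{moment} and \eqref{sum}, $\bE[\one_{\{\phi(0)=0\}}e^{3\beta Y}]\le C$.

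Thus $\kappa<\infty$, and the event $Y>(\log k)^2$ contributes $O(e^{-\beta(\log k)^2})$ to the expectation above and to $\kappa$. On its complement, Taylor's formula gives $\rho_k=1-\beta pk^{p-1}\sum_iy_i+o(k^{p-1})$ uniformly. The linear term has zero expectation by the symmetry $\phi\mapsto-\phi$. This proves the first formula. Summing it gives the formula for $q$, and then \eqref{hstar} gives $Lq(h)\sim e^{-4\beta(h^p-H^p)}$ on $J$.

Put $g(s)=4\beta s^p-(1-p)\log s$. For $k\in J$, \eqref{hstar} yields
\[
F(k)-F(k-1)=4\beta\big(k^p-(k-1)^p\big)-L\pi_\infty(\phi(0)=-k)
=4\beta pk^{p-1}\big(1-e^{g(h^*)-g(k)}+o(k^{p-1})\big).
\]
Here $g(h^*)-g(k)$ is bounded, and $g'\sim4\beta pH^{p-1}$ between $k$ and $h^*$. The last assertion follows. \qed

\subsection{The cost of the floor}
Let $m_*$ be the least integer with $q(m_*)\le N^{-1/4}$. By Lemma~\ref{lem:tail}, $m_*\to\infty$, $q(m_*)\ge N^{-1/4}/2$, and $e^{-4\beta m^p}\le q(m)$ for $m\ge m_*$. Given a set $\cP$ of small polymers, call a site \emph{free} if $\cP$ contains every small polymer lying within distance $M^2$ of it.

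\begin{lemma}\label{lem:floor}
Let $\cP$ be a set of small polymers in $\Lambda$, let $U\subset\Lambda$, and let $m_x\ge m_*$ for $x\in U$. Put $B=\{\zeta(x)\ge-m_x\text{ for all }x\in U\}$.
\begin{itemize}
\item[(a)] If all sites of $U$ are free, and $m_x=m_y$ whenever $|x-y|\le2M^2$, then
$\bP_\cP(B)\le\exp\{1-(1-\delta)\sum_{x\in U}q(m_x)\}$.
\item[(b)] If $m_x\equiv h\in J$ and all but $O(LN)$ sites of $U$ are free, then
$\bP_\cP(B)\ge\exp\{-L^2q(h)-O(\delta L)\}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use the induction of the local lemma \cite{EL}. Let $A_x=\{\zeta(x)<-m_x\}$, and $B_V=\bigcap_{y\in V}A_y^c$ for $V\subset U$. Let $V_x$ be the set of sites of $V$ at distance more than $2M^2$ from $x$. Conditioning on the polymers that touch $V_x$ leaves a gas. This gas contains all the polymers of $\cP$ touching $x$, and $x$ stays free if it was free. So \eqref{rays} and \eqref{local} give
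\[
\bP(A_x\mid B_{V_x})\le u_x:=Ce^{-3\beta m_x^p}\le CN^{-3/16},
\qquad
|\bP(A_x\mid B_{V_x})-q(m_x)|\le3e^{-M}\ \text{ for free }x.
\]

We claim that for $x\notin V$,
\begin{equation}\label{LLL}
\bP(A_x\mid B_V)\le(1+\delta/2)\,\bP(A_x\mid B_{V_x}).
\end{equation}
Assume this for all smaller sets. The chain rule then gives $\bP(B_V\mid B_{V_x})\ge1-CM^4N^{-3/16}\ge1-\delta/4$, which proves \eqref{LLL} for $V$. Part (b) follows by the chain rule, since $u_x=L^{-3/4+o(1)}$ when $m_x\in J$.

For (a), let $y\in V\setminus V_x$. The same argument, applied to the sites far from both $x$ and $y$, gives $\bP(A_x\cap A_y\mid B_{V_x})\le Ce^{-5\beta m_x^p}\le CN^{-1/16}q(m_x)$. Hence
\[
\bP(A_x\mid B_V)\ge\bP(A_x\mid B_{V_x})-\sum_{y\in V\setminus V_x}\bP(A_x\cap A_y\mid B_{V_x})
\ge(1-\delta)q(m_x)-3e^{-M},
\]
because $CM^4N^{-1/16}\le\delta$. Apply the chain rule once more.
\end{proof}

\subsection{Proof of Lemma \ref{lem:apriori}}\label{sec:apriori}

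\emph{Step 1: a lower bound.}
Adding $H\one_\Lambda$ to $\phi$ raises the energy by at most $4LH^p$; this lifting argument is standard \cite{CLMST1}. With $\pi$-probability at least $1/2$ there is no large polymer. Lemma~\ref{lem:floor}(b) with $h=H$ therefore gives
\begin{equation}\label{crude}
\pi(\phi\ge0)\ge e^{-4\beta LH^p}\pi(\phi\ge-H)\ge e^{-4\beta LH^p-2L}.
\end{equation}
So events of $\pi$-probability at most $e^{-L(\log L)^{3/2}}$ are negligible under $\pi^+$.

Apply \eqref{moment} with $f=\beta E/2$ on the small marked polymers. It gives $\bE e^{\beta E(\xi-\psi)/2}\le\exp(CLNe^{-M_0})\le e^L$. We may thus assume that $E(\xi-\psi)\le LM$.

For a square $K$, apply \eqref{moment} with $f(\gamma)=|K\cap\operatorname{supp}\gamma|/M$ on the small polymers. We have $f(\gamma)\le|S(\gamma)|^2/M\le E(\gamma)$. Using $e^f-1\le fe^f$ and \eqref{sum}, the exponential moment is at most $\exp(10^{-3}|K|/M)$. So the small polymers cover more than $|K|/100$ sites of $K$ with probability at most $e^{-c|K|/M}$. This proves (b).

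\smallskip\noindent\emph{Step 2: one big jump at each end of a line.}
Let $\bar q(m)=q(m\vee m_*)$, a non-increasing function on $\Z$. Given $\psi$, the small polymers form a gas. Apply Lemma~\ref{lem:floor}(a) with $m_x=\psi(x)\vee m_*$ to the sites at distance more than $3M^2$ from $S(\psi)$ and from $\Lambda^c$. At most $CM^4(|S(\psi)|+L)$ sites are left out, and $\bar q\le N^{-1/4}$. With \eqref{peierls},
\begin{equation}\label{psi}
\pi(\phi\ge0,\psi)\le\exp\Big\{-\beta E(\psi)+L+|S(\psi)|-\frac12\sum_{x\in\Lambda}\bar q(\psi(x))\Big\}.
\end{equation}

For a line $\ell$, let $m_\ell\ge0$ be the maximum of $\psi$ on it, endpoints included. If $m_\ell>0$, cut $\ell$ at the first site where this maximum is attained. In each of the two parts, call the first edge with the largest $|\nabla\psi|$ \emph{main}. If $m_\ell=0$, there are no main edges. Let $R_\ell$ be the energy of $\psi$ on the other edges of $\ell$, and $R=\sum_\ell R_\ell$. By Lemma~\ref{lem:jump}, the energy of $\psi$ on $\ell$ is at least $2m_\ell^p+c_pR_\ell$. Every site of $\ell$ that is not between two main edges satisfies $|\psi|^p\le R_\ell$.

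There is an absolute constant $C_1$ such that, for all $m\ge0$,
\[
G(m):=2\beta(m^p-H^p)+\tfrac18L\bar q(m)+C_1\ge\beta|m^p-H^p|.
\]
This is clear for $m\ge H$. For $H/2\le m<H$, use $Lq(m)\ge\frac13e^{4\beta(H^p-m^p)}$. For $m<H/2$, use $L\bar q(m)\ge L^c$. In particular, $G\ge0$ and $\sum_me^{-G(m)/2}\le H^2$. Put
\[
\cA(\psi)=\sum_\ell\Big(G(m_\ell)+c_p\beta R_\ell+\frac18\sum_{x\in\ell\cap\Lambda}\bar q(\psi(x))\Big).
\]
Every site lies on two lines, $\bar q(\psi(x))\ge\bar q(m_\ell)$ on $\ell$, and $|S(\psi)|\le4L+R$. So \eqref{psi} gives
\begin{equation}\label{action}
\pi(\phi\ge0,\psi)\le\exp\{-4\beta LH^p+CL+R-\cA(\psi)\}.
\end{equation}

\smallskip\noindent\emph{Step 3: counting.}
We show that
\begin{equation}\label{count}
\sum_\psi e^{R-\cA(\psi)/2}\le e^{CL}.
\end{equation}
Every component of $S(\psi)$ has more than $M$ edges, and $L^2\le e^M$. So there are at most $C^s$ choices for a set $S(\psi)$ of $s$ edges together with its main edges. Next specify the gradients on the other edges of $S(\psi)$, of which there are at least $s-4L$.

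Now reconstruct $\psi$ one row at a time, from the bottom. A row is determined, except possibly for an additive constant on the interval between its main edges. This constant is also determined if some vertical edge from the interval to the previous row is not main. Otherwise call the row \emph{new} and record $m_\ell$, which determines it. Summing $e^{-G(m_\ell)/2}$ over this record costs a factor at most $H^2$.

There are at most $2L$ vertical main edges. So at most four new rows have an interval of $L/2$ or more sites. For any other new row, either $R_\ell\ge H^p/2$, or at least $L/2$ of its sites have $\psi\le2^{-1/p}H$ and hence $\bar q(\psi)\ge L^{-2/3}$. In both cases
\[
\frac{c_p\beta}8R_\ell+\frac1{16}\sum_{x\in\ell\cap\Lambda}\bar q(\psi(x))\ge2\log H,
\]
which pays for the record. What remains of the weight is at most $e^{R-3c_p\beta R/8}\le e^{-c_p\beta R/4}$. The sum in \eqref{count} is thus at most $H^8\sum_sC^s\theta^{(s-4L)_+}\le e^{CL}$.

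From \eqref{crude}, \eqref{action} and \eqref{count} we obtain the first assertion of the lemma. We also obtain $C_2=C_2(p)$ with $\pi^+(\cA>C_2L)\le e^{-L}$. Set $C_0=100C_2$.

\smallskip\noindent\emph{Step 4: consequences.}
Assume that $\cA\le C_2L$. For large $\beta$, this gives $R\le L/100$. Call a site \emph{low} if $\psi\le m_*$ there. There are at most $CLN^{1/4}$ low sites. Call a line \emph{ordinary} if it has fewer than $N^{1/2}$ low sites and is at distance at least $2N$ from the two parallel sides of $\Lambda$. All but $o(L)$ lines are ordinary. Call an ordinary line \emph{regular} if also $R_\ell=0$ and $G(m_\ell)\le C_0$. All but $L/40$ lines are regular.

On a regular line, $\psi=m_\ell\in J$ at every site of depth at least $N$. Regular rows cross regular columns at such sites, so all regular lines have the same value $m_\ell$. By (b), $\phi$ takes this value at more than half of the sites. So the common value is $\hh$.

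All but $L/(100t^p)+o(L)$ lines are ordinary with $R_\ell<t^p$. On such a line, the sites not between main edges are low. So it has two main edges, within distance $N$ of its ends. It crosses a regular line between these edges, at a site where $\psi=\hh$. Each main increment therefore differs from $\hh$ by less than $t$. Since $\nabla\phi=\nabla\psi$ on $S(\psi)$, this proves (c).

Finally, $|S(\xi)|\le2LM$, and each edge lies in the zone for at most $CM$ values of $n$. If $\xi(x)=0$, then $x$ is low or lies in the support of a small marked polymer. There are at most $CLN^{1/4}+LM^2$ such sites. Averaging over $n$ gives a value for which (G1) holds. For this $n$, at most $\Delta$ small marked polymers have an edge in $\Sigma$, and their supports meet $O(M\Delta)=o(L)$ lines. A regular row and a regular column avoiding them give (G2). \qed

\subsection{Proof of Lemma \ref{lem:strip}}\label{sec:strip}
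We first note a bound on light polymers. Each light polymer with $\gamma(x)\ne0$ has an edge on the horizontal ray from $x$, within distance $M_0$. So at most $2M_0$ compatible light polymers are nonzero at $x$, and
\begin{equation}\label{light}
\text{a sum of compatible light polymers is bounded in modulus by }(2M_0^2)^{1/p}.
\end{equation}

\smallskip\noindent\emph{Step 1: the cylinder.}
For large even $r$, $\tr T_a^r$ is the partition function on $(\Z/r\Z)\times\{0,\dots,n\}$ with height $0$ at the bottom and $a$ at the top. Call the vertical segments \emph{fibres}. Each component of $S(\phi)$ carries the gradient of a function that vanishes at the bottom and is constant at the top, and we again call this function a polymer. It is \emph{spanning} if the constant is nonzero. A spanning polymer has an edge in every fibre, so it is heavy.

Let $\xi_1$ be the sum of the spanning polymers, and $\xi_2$ the sum of the other heavy ones. If $\xi_1\ne0$, call the first edge with the largest $|\nabla\xi_1|$ in each fibre \emph{main}. The \emph{excess} $Y$ is the energy of $\xi_1+\xi_2$ on the edges that are not main. By Lemma~\ref{lem:jump}, $E(\xi_1+\xi_2)\ge r|a|^p+c_pY$. We claim that
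\begin{equation}\label{Ysum}
\sum_{\xi_1,\xi_2}e^{-c_p\beta Y/2}\le e^{Cr}.
\end{equation}
By \eqref{sum}, the sum over $\xi_2$ is at most $\exp(2rne^{-M_0})\le e^r$. If $S(\xi_1)$ has $s\ge r$ edges, then it has at most $s/r$ components, each meeting a fixed fibre. For $r\ge n$ there are at most $C^s$ choices for this set and its $r$ main edges. The gradients on the other $s-r$ edges determine $\xi_1$, because the increments along each fibre add up to $a$. So the sum over $\xi_1$ is at most $1+\sum_{s\ge r}C^s\theta^{s-r}\le e^{Cr}$, which proves \eqref{Ysum}.

Given $\xi_1$ and $\xi_2$, the light polymers form a gas whose partition function is at most $\tr T_0^r$. Consequently, for any event $B$,
\begin{equation}\label{cyl}
\sum_{\phi\in B}e^{-\beta E(\phi)}\le e^{r(C-\beta|a|^p)}\,\tr T_0^r\ \sup_{\xi_1,\xi_2}\Big(e^{-c_p\beta Y/2}\,\bP(B\mid\xi_1,\xi_2)\Big).
\end{equation}
Since $(\tr T_a^r)^{1/r}\to\lambda_a$, we get $\lambda_a\le e^{C-\beta|a|^p}\lambda_0$. As $\lambda_h^+\le\lambda_h$, also $\sigma_n(h)\le C$.

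\smallskip\noindent\emph{Step 2: the cliff is flat.}
Let $\tau=H^{p/2}$ and $a\in J\cup\{0\}$. Call a pair $(u,v)$ \emph{good} if there is $w\in\{0,\dots,n-1\}$ such that
\[
|u_j-a\one_{\{j>w\}}|\le\tau\quad\text{and}\quad|v_j-a\one_{\{j>w\}}|\le\tau\qquad\text{for all }j.
\]
Otherwise call it \emph{bad}.

Suppose that two neighbouring fibres, with the edges between them, carry excess less than $(\tau/3)^p$. On each of the two fibres, $\xi_1$ is then within $\tau/3$ of a step function $a\one_{\{j>w\}}$, and $|\xi_2|<\tau/3$. If $a\ne0$, the two steps are at the same level $w$, since otherwise a horizontal gradient of $\xi_1$ would exceed $\tau$. By \eqref{light}, the pair is good.

Let $T$ be $T_0$ if $a=0$, and $T_a^+$ if $a\in J$. Split its kernel as $T^{\rm good}+T^{\rm bad}$. We have $\|T^{\rm bad}\|^r\le\tr(T^{\rm bad})^r$, and this trace sums over the configurations in which all $r$ pairs are bad. These have $Y\ge r(\tau/3)^p/2$. So \eqref{cyl} gives
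\begin{equation}\label{bad}
\|T^{\rm bad}\|\le e^{C-\beta|a|^p-c\tau^p}\lambda_0 .
\end{equation}
The factor $e^{-c\tau^p}$ is smaller than every power of $1/N$.

\smallskip\noindent\emph{Step 3: comparing heights.}
The norm of a nonnegative kernel is monotone in its entries. By \eqref{bad}, $\|T_0^{\rm good}\|\ge\lambda_0/2$. Adding $h$ to all $n-1$ coordinates maps good pairs for $a=0$ to nonnegative pairs. It preserves $Q$, and $V_h(u+h)\le V_0(u)+h^p$. Hence $\lambda_h^+\ge e^{-\beta h^p}\lambda_0/2$, so $\sigma_n(h)\ge-1$. By \eqref{bad} again,
\[
\sigma_n(h)=\beta h^p+\log\big(\|(T_h^+)^{\rm good}\|/\lambda_0\big)+O(e^{-c\tau^p}).
\]

For $a=h$, each member of a good pair determines $w$. Adding one to the coordinates $j>w$ is a bijection from the nonnegative good pairs for $h$ to those for $h+1$. It preserves $Q$, and it changes $V$ by
\[
(h+1+s)^p-(h+s)^p=(h+1)^p-h^p+O(\tau H^{p-2}),\qquad\text{where }|s|\le2\tau.
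\]
Therefore $\sigma_n(h+1)-\sigma_n(h)=O(H^{3p/2-2})=o(H^{2p-2})$. \qed

\subsection{Partition functions of the layer}
Each side of $\Lambda_n$ has $L'=L-2n+2$ sites. Each of them is the top of a fibre that joins it perpendicularly to $\Lambda^c$, and the $L'$ fibres of one side form a \emph{face}. The rest of $\Lambda\setminus\Lambda_n$ consists of four corner squares. The energy of a face includes its fibres and the edges between them, but not the edges of $\Sigma$.

Call an edge \emph{thick} if it belongs to a connected set of at most $M_0+1$ edges of $S(\phi)$ whose energy exceeds $M_0$. We call such a set a \emph{witness}. Growing a connected set one edge at a time shows that every edge of a heavy polymer is thick.

\begin{lemma}\label{lem:face}
Let $h\in J$.
\begin{itemize}
\item[(a)] Prescribe heights $a_1,\dots,a_{L'}$ at the tops of the fibres of a face, and impose $\phi\ge0$ on some of the fibres with $a_i=h$. Put $\mu_i=\lambda_h^+$ for these fibres, and $\mu_i=\lambda_{a_i}$ or $\mu_i=e^{C-\beta|a_i|^p}\lambda_0$ for the others. The partition function of the face is at most $e^{O(N)}\prod_i\mu_i$.
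\item[(b)] Consider the nonnegative configurations of a face with top height $h$, whose two end fibres are bounded by $2H$, and which have at most $\Delta/2^4$ thick edges in the zone. Their total weight is at least $(\lambda_h^+)^{L'}e^{-O(N^2)}$.
\item[(c)] The configurations of a face with top height $0$, whose two end fibres are bounded in modulus by $2H$, have total weight at least $\lambda_0^{L'}e^{-O(N^2)}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $D_i$ be multiplication by $e^{-\beta V_{a_i}}$, restricted to $u\ge0$ if the floor is imposed. The partition function is $\langle1,D_1QD_2\cdots QD_{L'}1\rangle$. Since $Q$ is positive semidefinite, $\|D_i^{1/2}Q^{1/2}\|^2=\|D_i^{1/2}QD_i^{1/2}\|\le\mu_i$. So the partition function is at most
\[
\Big(\frac{\tr D_1\,\tr D_{L'}}{\mu_1\mu_{L'}}\Big)^{1/2}\prod_i\mu_i .
\]
Lemma~\ref{lem:jump} gives $\tr D_i\le n2^ne^{-\beta|a_i|^p}$. The diagonal entry at $u=0$ gives $\mu_i\ge e^{-\beta|a_i|^p}$. This proves (a).

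(b) and (c). Let $T=T_h^+$ or $T=T_0$. Let $\lambda$ be its norm, and $f\ge0$ a unit eigenvector for $\lambda$. The formula
\[
\lambda^{-(L'-1)}f(u^1)T(u^1,u^2)\cdots T(u^{L'-1},u^{L'})f(u^{L'})
\]
defines a stationary probability law for the fibres $u^1,\dots,u^{L'}$. Since $f\le1$, an event of probability at least $1/2$ has $\sum\prod_iT(u^i,u^{i+1})\ge\lambda^{L'-1}/2$. By \eqref{bad}, the first and last pairs are good with probability $1-o(1)$. In that case the end fibres are bounded by $2H$, and the missing halves of their energies are $O(N^2)$. As $\lambda\le\tr T\le2^n$, this proves (c). For (b), by Markov's inequality it suffices to show that a given edge of the zone, more than $3M_0$ fibres from the ends, is thick with probability at most $e^{-M_0}$.

Take a block of $6M_0+1$ fibres centred at this edge. Let $\Theta(u,v)$ be the sum of $\prod_iT(u^i,u^{i+1})$ over the configurations of the block with end fibres $u,v$ in which the edge is thick. The probability in question is at most $\|\Theta\|/\lambda^{6M_0}$. Moreover, $\|\Theta\|^{2k}\le\tr(\Theta\Theta^*)^k$. This trace sums over nonnegative configurations of the cylinder of length $r=12kM_0$ in which each of $2k$ consecutive blocks contains a witness above level $n/2$. We bound it by \eqref{cyl}.

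Fix $\xi_1,\xi_2$ for which this event is possible. Call a block \emph{costly} if its edges carry excess at least $M_0$. Each costly block contributes a factor at most $e^{-c_p\beta M_0/4}$ to $e^{-c_p\beta Y/2}$, since an edge lies in at most two blocks.

In any other block the witness must contain a main edge. As in Step 2 of Section~\ref{sec:strip}, all main edges of the block are at the same level, so they all lie above $n/2$. Fewer than $M_0$ other edges of the block belong to heavy polymers. Hence one of the $2M_0+1$ central fibres has $\xi_1+\xi_2=0$ below level $n/2$. In this fibre choose at least $n/(7M_0)$ interior sites below level $n/2$, at mutual distance at least $3M_0$, none of which is a corner of a square with a side in $S(\xi_1+\xi_2)$.

No light polymer touches two chosen sites, whether in one block or in different blocks. Let $x$ be a chosen site, and condition on all the polymers except the light ones touching $x$. By \eqref{sum}, with probability at least $e^{-4\beta-1}$ the only light polymer touching $x$ is $-\one_{\{x\}}$, and then $\phi(x)=-1$. So each block that is not costly contributes to $\bP(\phi\ge0\mid\xi_1,\xi_2)$ a factor at most $\exp(-e^{-4\beta-1}n/(7M_0))\le e^{-c_p\beta M_0/4}$.

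Letting $k\to\infty$ and using $\sigma_n(h)\ge-1$, we obtain for large $\beta$
\[
\|\Theta\|\le\big(e^{C-\beta h^p}\lambda_0\big)^{6M_0}e^{-c_p\beta M_0/4}\le\lambda^{6M_0}e^{-M_0}.\qedhere
\]
\end{proof}

Let $Z_{\rm in}$ and $Z_{\rm out}$ be the partition functions inside and outside $\Sigma$, with height zero on $\Sigma$ and no floor. Then
\begin{equation}\label{varpi}
\varpi:=\pi(\phi=0\text{ on }\Sigma)=\frac{Z_{\rm in}Z_{\rm out}}Z,\qquad Z_{\rm out}=\lambda_0^{4L'}e^{O(N^2)}.
\end{equation}
The second formula follows from Lemma~\ref{lem:face}(a) and (c). For the upper bound, discard the edges incident to the corner squares, except for a forest joining their sites to $\Lambda^c$. Each of these sites then contributes a factor at most $2$. For the lower bound, give the corner squares a constant height. We treat the corners in the same two ways below.

\subsection{Decoupling the layer from the bulk}
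Let $\Pi$ be the event that no unmarked polymer has an edge in $\Sigma$. The next lemma says that imposing $\Pi$ has nearly the same price whatever the marked polymers are.

\begin{lemma}\label{lem:pin}
Fix $\xi$, with $s_0$ edges in the zone. Let $W\subset\Lambda$ consist of all the sites outside the zone and $s_1$ sites in it. Let $\eta$ be the family of unmarked polymers touching $W$. If no polymer of $\eta$ has an edge in $\Sigma$, then
\[
|\log\pi(\Pi\mid\xi,\eta)-\log\varpi|\le C(s_0+M_0^2s_1+\Delta).
\]
\end{lemma}

\begin{proof}
Given $\xi$ and $\eta$, the remaining polymers form a gas on the set $\cP$ of unmarked polymers that do not touch $W$ and are compatible with $\xi$ and $\eta$. By \eqref{cluster}, $-\log\pi(\Pi\mid\xi,\eta)$ is the sum of $\Phi(\cC)$ over the clusters in $\cP$ having an edge in $\Sigma$.

The same sum over all clusters in $\Lambda$ is $-\log\pi(\phi\text{ is constant on }\Sigma)$. This is within $\log2$ of $-\log\varpi$. Indeed, a nonzero constant requires a large polymer, which has conditional probability $o(1)$ by \eqref{peierls}.

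It remains to bound the clusters that have an edge in $\Sigma$ and are not contained in $\cP$. Those with $E(\cC)>M_0$ contribute at most $CLe^{-M_0}\le\Delta$. The others consist of light polymers near $\Sigma$, and the polymers of $\eta$ near $\Sigma$ are also light. So each of these clusters has an edge that equals or is adjacent to an edge of $S(\xi)$ in the zone, or an edge within distance $M_0+3$ of a site of $W$ in the zone. By \eqref{cluster}, they contribute at most $C(s_0+M_0^2s_1)$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:upper}}
Fix $\xi$ satisfying (G1) and (G2). Call a fibre \emph{clean} if $\xi=h$ at all of its sites in the zone. Let $\mathcal F$ be the event that $\phi\ge0$ on the clean fibres and at all sites of depth at least $4N$. It contains $\{\phi\ge0\}$.

Apply Lemma~\ref{lem:pin} with $s_1=0$. The polymers of $\eta$ are small, so they do not reach $\Sigma$. Unmarked polymers touching the zone are light. By \eqref{light}, the constraint in $\mathcal F$ therefore holds automatically in the zone, and $\mathcal F$ is determined by $\xi$ and $\eta$. Hence
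\begin{equation}\label{pinup}
\pi(\phi\ge0,\xi)\le\varpi^{-1}e^{O(\Delta)}\,\pi(\mathcal F\cap\Pi,\xi).
\end{equation}

We sum this over $\xi$, first fixing $\chi$ and the set $\mathcal D$ of fibres that have top height $h$ but are not clean. By (G1), $|\mathcal D|\le\Delta$, so $\mathcal D$ has $e^{O(\Delta\log L)}$ possible values. Let $s=|S(\chi)|$. Fix a row and a column as in (G2), in one of at most $L^2$ ways. They cut the rows and columns of $\Lambda_n$ into $4L'$ edge-disjoint half-lines. Each half-line runs from the top of a fibre, where $\chi$ has some value $a$, to a site where $\chi=h$. In particular, at most $s$ fibres have $a\ne h$.

On $\Pi$ we have $\phi=\chi$ on $\Sigma$. By Lemmas~\ref{lem:face}(a) and~\ref{lem:strip}, and by \eqref{varpi}, the configurations outside $\Lambda_n$ have total weight at most
\begin{equation}\label{outer}
Z_{\rm out}\exp\Big\{-\beta\sum_{\text{fibres}}|a|^p+4L'\sigma_n(h)+C(s+\Delta)+O(N^2)\Big\}.
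\end{equation}

In $\Lambda_n$ we have $\phi=\chi+\zeta$, where $\zeta$ is a sum of small polymers supported in $\Lambda_{n+1}$ and compatible with $S(\chi)$. Their partition function is at most $Z_{\rm in}$. Apply Lemma~\ref{lem:floor}(a) to the sites of depth at least $4N$ that have $\chi=h$ and lie at distance more than $3M^2$ from $S(\chi)$. There are at least $L^2-16NL-2Ls$ of them, and $Lq(h)\le C$. So the configurations in $\Lambda_n$ have total weight at most
\begin{equation}\label{inner}
Z_{\rm in}\exp\{-\beta E(\chi)-L^2q(h)+Cs+O(\delta L)\},
\end{equation}
where $E(\chi)$ counts the edges of $\Lambda_n$ only.

The \emph{jumps} of a half-line are its initial value $a$ followed by the increments of $\chi$ along it. They add up to $h$. Call the first jump of largest modulus \emph{main}. Let $R'$ be the sum of the $p$th powers of the moduli of all the other jumps, over all half-lines. By Lemma~\ref{lem:jump},
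\[
\sum_{\text{fibres}}|a|^p+E(\chi)\ge4L'h^p+c_pR'.
\]
Combining this with \eqref{varpi}--\eqref{inner}, and using $L-L'=O(N)$, we get
\[
\bE_\pi\big[e^{|S(\chi)|};\cG(h,n)\big]\le e^{-L(F(h)-4\sigma_n(h))+O(\delta L)}\max\sum_\chi e^{Cs-c_p\beta R'}.
\]
Here the maximum is over the choice of the row and column in (G2).

Each component of $S(\chi)$ has more than $M$ edges or contains an edge of $\Sigma$. By (G1), at most $\Delta$ components are of the second kind. So there are at most $C^se^{O(\Delta\log L)}$ choices for $S(\chi)$. There are at most $4^s$ ways to specify which of its edges carry main jumps, and which of the corresponding half-lines have $a=0$. The values of the jumps that are not main then determine $\chi$.

When the main jump of a half-line lies on an edge, its initial value is a jump that is not main. By (G1), this value vanishes for at most $2\Delta$ half-lines. So at least $s-2\Delta$ of the jumps that are not main are nonzero. For large $\beta$,
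\[
\sum_\chi e^{Cs-c_p\beta R'}\le e^{O(\Delta\log L)}\sum_{s\ge0}C^s\theta^{s-2\Delta}=e^{O(\Delta\log L)}.
\]
Since $\Delta\log L=O(\delta L)$, the lemma follows. \qed

\subsection{Proof of Lemma \ref{lem:lower}}
Let $\cP$ be the set of unmarked polymers supported in $\Lambda_{n+1}$. Let $\mathcal Y$ be the set of configurations with these three properties:
\begin{itemize}
\item $\phi=h$ on $\Sigma$ and on the corner squares;
\item each face is as in Lemma~\ref{lem:face}(b);
\item in $\Lambda_n$, $\phi=h+\zeta\ge0$, where $\zeta$ is a sum of compatible polymers of $\cP$.
\end{itemize}
By \eqref{sum}, the weights of all the marked polymers add up to $O(\Delta)$, so $\Xi(\cP)\ge Z_{\rm in}e^{-O(\Delta)}$. All but $O(LN)$ sites are free for $\cP$. Lemmas~\ref{lem:floor}(b) and~\ref{lem:face}(b), together with \eqref{varpi}, give
\begin{equation}\label{Ylow}
\pi(\mathcal Y)\ge\varpi\exp\{-L(F(h)-4\sigma_n(h))-O(\delta L)\}.
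\end{equation}

It remains to remove the factor $\varpi$. Let $\phi\in\mathcal Y$. No polymer of $\phi$ has an edge in $\Sigma$, so $\Pi$ holds, and $\xi=h$ on $\Lambda_n$. An edge of $S(\xi)$ in the zone is either thick within its face, or within distance $3M_0$ of a corner square. So there are at most $\Delta$ such edges.

Let $W$ consist of the sites outside the zone and the sites where $\xi\ne h$. A site of the zone with $\xi\ne h$ lies in a corner square, or in a fibre that has an edge of $S(\xi)$ in the zone. So $s_1=O(M\Delta)$, and Lemma~\ref{lem:pin} gives $\pi(\Pi\mid\xi,\eta)\le\varpi e^{O(\delta L)}$.

Every configuration with the same $\xi$ and $\eta$ as $\phi$ is nonnegative. On $W$ it agrees with $\phi$. Off $W$ it equals $h$ plus a sum of light polymers, and \eqref{light} applies. Summing over the distinct pairs $(\xi,\eta)$ that arise from $\mathcal Y$,
\[
\pi(\phi\ge0)\ge\sum\pi(\xi,\eta)=\sum\frac{\pi(\xi,\eta,\Pi)}{\pi(\Pi\mid\xi,\eta)}\ge\varpi^{-1}e^{-O(\delta L)}\pi(\mathcal Y).
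\]
Now use \eqref{Ylow}. \qed

\appendix
\section{Polymer estimates}

A polymer is determined by its gradient, and $E(\gamma)\ge|S(\gamma)|$. If $\gamma$ touches $x$, all its edges lie within distance $|S(\gamma)|+2$ of $x$. Counting connected sets of edges gives $b=b(p)$ such that, for every edge $e$ and site $x$,
\begin{equation}\label{sum}
\sum_{\gamma:\,e\in S(\gamma)}e^{-bE(\gamma)}\le10^{-3},\qquad
\sum_{\gamma\text{ touches }x}e^{-bE(\gamma)}\le10^{-3}.
\end{equation}
The same holds on the cylinder. We take $\beta$ much larger than $b/c_p$.

Let $\Gamma$ be the random family of a gas. Deleting polymers preserves compatibility, so
\begin{equation}\label{peierls}
\bP_\cP(\Gamma\supset\Gamma_0)\le\prod_{\gamma\in\Gamma_0}e^{-\beta E(\gamma)}.
\end{equation}
Expanding $\prod_{\gamma\in\Gamma}(1+(e^{f(\gamma)}-1))$ gives, for $f\ge0$,
\begin{equation}\label{moment}
\bE_\cP\exp\Big(\sum_{\gamma\in\Gamma}f(\gamma)\Big)\le\exp\Big(\sum_{\gamma\in\cP}e^{-\beta E(\gamma)}(e^{f(\gamma)}-1)\Big).
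\end{equation}
One site has four edge-disjoint straight rays to infinity, and two distinct sites have six. So the polymers touching these sites have energy at least $4m^p$, respectively $6m^p$, if $\zeta<-m$ there. By \eqref{moment} and Markov's inequality, in any gas and for $x\ne y$,
\begin{equation}\label{rays}
\bP_\cP(\zeta(x)<-m)\le Ce^{-3\beta m^p},\qquad
\bP_\cP(\zeta(x)<-m,\ \zeta(y)<-m)\le Ce^{-5\beta m^p}.
\end{equation}

A \emph{cluster} $\cC$ is a finite set of polymers that cannot be split into two nonempty, mutually compatible parts. Put $E(\cC)=\sum_{\gamma\in\cC}E(\gamma)$, and write $\not\sim$ for incompatibility. The theorem of Koteck\'y and Preiss \cite{KP} concerns weights $w$ and functions $a,d\ge0$ with
\[
\sum_{\gamma'\not\sim\gamma}|w(\gamma')|e^{a(\gamma')+d(\gamma')}\le a(\gamma)\qquad\text{for all }\gamma.
\]
It states that $\log\Xi(\cP)=\sum_{\cC\subset\cP}\Phi(\cC)$ for finite $\cP$, with $\Phi$ independent of $\cP$, and that $\sum_{\cC\not\sim\gamma}|\Phi(\cC)|\exp(\sum_{\gamma'\in\cC}d(\gamma'))\le a(\gamma)$. By \eqref{sum}, the hypothesis holds for $w=e^{-\beta E}$, $a=|S|$ and $d=E$. Take $\gamma$ supported on one site and use dominated convergence. For every set $\cP$ of polymers in a finite box and every edge $e$, we obtain
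\begin{equation}\label{cluster}
\log\Xi(\cP)=\sum_{\cC\subset\cP}\Phi(\cC),\qquad
\sum_{\cC\text{ has the edge }e}|\Phi(\cC)|\,e^{E(\cC)}\le4 .
\end{equation}

Finally, if $\cP$ is a set of small polymers and $x$ is free, then
\begin{equation}\label{local}
|\bP_\cP(\zeta(x)<-m)-q(m)|\le3e^{-M}.
\end{equation}
To see this, let $\Gamma_0$ be a possible value of the family of polymers touching $x$. Its probability is $e^{-\beta E(\Gamma_0)}\Xi(\cP\setminus\mathcal Q)/\Xi(\cP)$, where $\mathcal Q$ consists of the polymers that touch $x$ or are incompatible with $\Gamma_0$. By \eqref{cluster}, the logarithm of the ratio is a sum over clusters with an edge within distance $M+3$ of $x$. Two gases for which $x$ is free differ in this sum only through clusters with $E(\cC)\ge M^2/2$. So their laws at $x$ agree up to a factor $\exp(\pm e^{-M})$. Now take $\pi$ in a very large box and condition on its large polymers. With probability at least $1-e^{-M}$, none of them touches a site within distance $2M^2$ of $x$. In that case $x$ is free for the remaining gas and $\phi(x)=\zeta(x)$. Letting the box grow proves \eqref{local}.

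\end{document}
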